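\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Existence or nonexistence in the Brezis--Nirenberg problem: arbitrary gaps in star-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the set of parameters $\lambda$ for which the equation $-\Delta u=\lambda u+u^5$ has a positive solution with Dirichlet conditions in a bounded domain of $\R^3$. Brezis and Nirenberg showed that this set is an interval for a ball, and that its analogue in higher dimensions is an interval for every star-shaped domain. We show that it need not be an interval for star-shaped domains of $\R^3$, and that it can be prescribed with any accuracy. Given a nonempty compact set $K\subset(0,+\infty)$ and a neighborhood $O$ of $K$, we construct a smooth strictly star-shaped domain in which a positive solution exists for every $\lambda\in K$ and for no $\lambda\notin O$. The domain is a ball from which many thin radial spikes have been removed.
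\end{abstract}

\section{Introduction}\label{sec1}

The subject of this paper is the solvability of the Brezis--Nirenberg problem
\begin{equation}\label{BN}
\left\{\begin{array}{ll}
-\Delta u=\lambda u+u^5,\quad u>0 & \hbox{in }\Omega,\vspace{3pt}\\
u=0 & \hbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^3$ is a bounded domain of class $C^\infty$ and $\lambda\in\R$. The exponent $5$ is critical for the Sobolev embedding. Solutions are classical, and no symmetry or energy bound is imposed on them. We call
$$\Lambda(\Omega):=\big\{\lambda\in\R:\ \eqref{BN}\hbox{ has a solution}\big\}$$
the solvability set of $\Omega$. By scaling, $\Lambda(s\Omega)=s^{-2}\Lambda(\Omega)$ for $s>0$.

The domain is strictly star-shaped if $x\cdot\nu>0$ on $\partial\Omega$, where $\nu$ is the outward unit normal. Every solution satisfies the Pohozaev identity~\cite{Po}
\begin{equation}\label{poho}
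\int_{\partial\Omega}(\partial_\nu u)^2\,x\cdot\nu\,dS=2\lambda\int_\Omega u^2.
\end{equation}
Let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta$. Using~\eqref{poho} and testing~\eqref{BN} with the first eigenfunction, one gets
\begin{equation}\label{apriori}
\Lambda(\Omega)\subset(0,\lambda_1(\Omega))\quad\hbox{if $\Omega$ is strictly star-shaped.}
\end{equation}

\subsubsection*{Notation}

The open ball of $\R^3$ with center $x$ and radius $r$ is $B_r(x)$, and $B_r:=B_r(0)$. We write $x=r\omega$ with $r=|x|$ and $\omega\in\Sp$. The gradient on $\Sp$ is $\nabla_\omega$, and $|E|$ is the area of $E\subset\Sp$. The \emph{axis} is the $x_3$-axis, and all rotations are about it. Functions of $H^1_0(\Omega)$ are extended by $0$ outside $\Omega$, and $z^+:=\max(z,0)$. The letters $c$ and $C$ denote positive constants which may change from line to line. Subsequences are not relabeled.

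\subsubsection*{Earlier results}

Brezis and Nirenberg~\cite{BN} proved that, in dimensions $N\ge4$, the problem with exponent $(N+2)/(N-2)$ is solvable for all $\lambda\in(0,\lambda_1(\Omega))$. In those dimensions, this interval is therefore the solvability set of every strictly star-shaped domain. In dimension three they found a number $\lambda^*(\Omega)\in(0,\lambda_1(\Omega))$ such that minimization of the Sobolev quotient gives a solution for $\lambda\in(\lambda^*(\Omega),\lambda_1(\Omega))$. They showed that $\inf\Lambda(\Omega)>0$ when $\Omega$ is strictly star-shaped, and that
$$\Lambda(B_R)=\big(\lambda_1(B_R)/4,\ \lambda_1(B_R)\big).$$
Their work left undetermined the solvability set of other three-dimensional domains.

Minimizing solutions are now well understood. Druet~\cite{Dr} proved a conjecture of Brezis~\cite{Br1} which characterizes $\lambda^*(\Omega)$ through the regular part of the Green function, see also~\cite{FKK}. Less is known about the other solutions. Druet and Laurain~\cite{DL} studied the stability of the Pohozaev obstruction under perturbations of the linear term. Bubbling solutions were constructed in~\cite{DDM,MS}, and the blow-up of sequences of solutions was described in~\cite{KL}. Without star-shapedness, $0\in\Lambda(\Omega)$ when $\Omega$ has nontrivial homology~\cite{BC}, and also for some contractible domains~\cite{Da,Di,Pa}. Sign-changing solutions raise different questions, for which we refer to~\cite{Br2,CP}.

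\subsubsection*{Main goal and plan of the paper}

We address the question whether $\Lambda(\Omega)$ is an interval. Equivalently, does solvability for one value of $\lambda$ imply solvability for all larger values below $\lambda_1(\Omega)$? This holds for minimizing solutions, since the Sobolev quotient decreases with $\lambda$. For general solutions, we are not aware of an earlier proof or counterexample.

We show that the answer is negative, even for strictly star-shaped domains. In fact, their solvability sets approximate every nonempty compact subset of $(0,+\infty)$ (Theorem~\ref{th1}). Section~\ref{sec2} introduces star-shaped domains whose fine structure acts as a potential. The nonexistence and existence results for these domains are stated in Section~\ref{sec3}, and Section~\ref{sec4} contains the proofs.

\section{Spiked balls and their properties}\label{sec2}

Many small Dirichlet obstacles can act in the limit as a potential~\cite{CM,RT}. To keep the domain star-shaped, we use obstacles which are radial spikes with increasing angular width. This restricts the potentials that can be reached.

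\subsubsection*{Admissible potentials}

Let $B=B_R$. We say that $V\in C^\infty(\overline B)$ is \emph{admissible} if
\begin{equation}\label{defW}
V>0\quad\hbox{and}\quad W:=V+\tfrac12\,x\cdot\nabla V>0\quad\hbox{in }\overline B.
\end{equation}
Since $\partial_r(r^2V)=2rW$, the function $r^2V$ then increases along each ray. We denote by $\mathcal D$ the space of smooth functions whose support is a compact subset of $B$ disjoint from the axis. It is dense in $H^1_0(B)$, because a line has zero capacity in $\R^3$.

\subsubsection*{The domains $\Omega_k$}

Fix an admissible $V$ and an integer $k\ge3$. Cut $\Sp$ into $k^2$ cells along the parallels of colatitude $i\pi/k$ and the meridians of longitude $2\pi j/k$. For a cell $E$, let $\omega_E$ be the point with the middle colatitude and longitude. Let $\Gamma_E$ be the open spherical cap with center $\omega_E$ and radius $\varepsilon_E:=\frac12\dist(\omega_E,\partial E)$. With $d$ the geodesic distance from $\omega\in\Gamma_E$ to $\omega_E$, set
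$$g_E(\omega):=\frac{|E|}{2\pi}\ln\frac{\tan(\varepsilon_E/2)}{\tan(d/2)}\in(0,+\infty],\qquad a_E(r):=r^2V(r\omega_E).$$
The function $g_E$ is harmonic in $\Gamma_E\setminus\{\omega_E\}$, vanishes on $\partial\Gamma_E$, and satisfies $|\nabla_\omega g_E|=|E|/(2\pi\sin d)$. The integral of $|\nabla_\omega g_E|$ over each level circle is thus $|E|$. By the coarea formula,
\begin{equation}\label{coarea}
\int_{\Gamma_E}\Phi(g_E)\,|\nabla_\omega g_E|^2\,d\omega=|E|\int_0^{+\infty}\Phi(s)\,ds\quad\hbox{for every Borel function }\Phi\ge0.
\end{equation}

The \emph{spike} associated with $E$ is the set
$$\big\{r\omega:\ 0<r<R,\ \omega\in\Gamma_E,\ a_E(r)\,g_E(\omega)\ge1\big\}.$$
If $\omega\in\Gamma_E$ and $a_E(R)g_E(\omega)>1$, let $r_k(\omega)\in[0,R)$ be the solution of $a_E(r)=1/g_E(\omega)$. At all other points of $\Sp$, let $r_k(\omega):=R$. The function $r_k$ is continuous, and it is smooth where $0<r_k<R$.

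It remains to round off the tips and the bases of the spikes. Choose a smooth function $h_k:[0,R]\to(0,R]$, constant near $0$ and near $R$, such that $h_k(s)\ge s$, $0\le h_k'\le2$, and $h_k(s)=s$ for $R/k\le s\le R-R/k$. Define
\begin{equation}\label{defOmega}
\rho_k:=h_k\circ r_k,\qquad\Omega_k:=\big\{r\omega:\ \omega\in\Sp,\ 0\le r<\rho_k(\omega)\big\}.
\end{equation}
As $\rho_k$ is smooth and positive, $\Omega_k\subset B$ is a smooth strictly star-shaped domain. It is invariant under the rotation of angle $2\pi/k$. It contains the complement of the spikes in $B$, and it coincides with this complement in the shell $\{R/k<|x|<R-R/k\}$.

\subsubsection*{Some properties of these domains}

\begin{proposition}\label{pro1}
Let $V$ be admissible. The following statements hold as $k\to+\infty$, and also along any subsequence.
\begin{itemize}
\item[(i)] There are functions $\zeta_k:B\to[0,1]$, invariant under the rotation of angle $2\pi/k$ and vanishing outside $\Omega_k$, such that $\zeta_k\to1$ in $L^2(B)$. For every $\phi\in\mathcal D$, one has $\phi\zeta_k\in H^1_0(\Omega_k)$ and $\phi\zeta_k\rightharpoonup\phi$ in $H^1_0(B)$. Moreover, if $u_k\in H^1_0(\Omega_k)$ and $u_k\rightharpoonup u$ in $H^1_0(B)$, then
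\begin{equation}\label{strange}
\int_B\nabla u_k\cdot\nabla(\phi\zeta_k)\ \longrightarrow\ \int_B\big(\nabla u\cdot\nabla\phi+Vu\phi\big).
\end{equation}
\item[(ii)] Let $\alpha\ge0$, let $b_k\to b$ in $L^2(B)$, and let $z_k\in H^1_0(\Omega_k)$ solve $-\Delta z_k+\alpha z_k=b_k$ in $\Omega_k$. Then $z_k$ converges in $L^2(B)$ to the solution $z\in H^1_0(B)$ of $-\Delta z+(V+\alpha)z=b$. If in addition $\alpha=0$ and $(b_k)$ is bounded in $L^\infty(B)$, then $z_k\le z^++o(1)$ uniformly in $B$.
\item[(iii)] $\lambda_1(\Omega_k)$ converges to the first Dirichlet eigenvalue of $-\Delta+V$ in $B$.
\item[(iv)] The integrals $\int_{\partial\Omega_k}(x\cdot\nu)^{-1}dS$ are bounded, and
$$\int_{\partial\Omega_k}\frac{\phi^2}{x\cdot\nu}\,dS\ \longrightarrow\ \int_B\frac{V^2\phi^2}{2W}\quad\hbox{for every }\phi\in\mathcal D.$$
\end{itemize}
\end{proposition}

Parts (i)--(iii) are obtained by the method of oscillating test functions of Cioranescu and Murat~\cite{CM}. Part~(iv) is what allows us to pass to the limit in~\eqref{poho}. The proof is given in Subsection~\ref{sec41}.

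\section{Influence of the spikes on the solvability set}\label{sec3}

We begin with a necessary condition for solvability in $\Omega_k$. Solutions in these domains may concentrate, and we have no bound on their energy. Nevertheless, after normalization they converge to a supersolution of a linear equation.

\begin{proposition}\label{pro2}
Let $V$ be admissible. Assume that $\lambda_k\in\Lambda(\Omega_k)$ and $\lambda_k\to\lambda$ along a subsequence. Then there is $v\ge0$ with $\|v\|_{L^2(B)}=1$ such that
\begin{equation}\label{super}
-\Delta v+(V-\lambda)v\ge0\quad\hbox{in the sense of distributions in }B
\end{equation}
and
\begin{equation}\label{limitpoho}
\int_B(W-\lambda)\,v^2\le0.
\end{equation}
\end{proposition}

The proof starts from an $L^1$ bound on the Laplacian, derived from~\eqref{poho} as in~\cite{BN}. In dimension three, this bound gives compactness in $L^2$. That step fails in higher dimensions.

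We next choose the potential. Let $K\subset[7,+\infty)$ be nonempty and compact, the lower bound being only a normalization. Set
$$M:=\max K+5,$$
and pick $\sigma_1,\dots,\sigma_m\in K$ such that the intervals $I_j:=[\sigma_j-1,\sigma_j+1]$ cover $K$. For $\ell\ge10$, let
$$t_j:=j\ell^2,\qquad H_j:=\exp\big(2\ell\sqrt{M-\sigma_j-2}\big).$$
We always take $\ell$ so large that $H_j\ge M$ for all $j$. The intervals $[t_j-\ell-4,t_j+\ell+4]$ are disjoint and lie in $(0,+\infty)$. Let $w\in C^\infty(\R)$ be equal to $M$ outside these intervals, with
\begin{equation}\label{defw}
w(t)=\left\{\begin{array}{ll}
\sigma_j-2 & \hbox{if }|t-t_j|\le\ell,\vspace{3pt}\\
H_j & \hbox{if }\ell+1\le|t-t_j|\le\ell+3,
\end{array}\right.
\end{equation}
and monotone on each of the remaining unit intervals. Thus $w$ consists of long wells, each lying between two high barriers.

Let $\Theta(s):=s^2/(1+s^2)$, and let $\chi$ be a smooth nondecreasing function equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,+\infty)$. For large $L$, define in $B=B_{2L}$
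\begin{equation}\label{defV}
V_L(x):=\frac{2}{|x|^2}\int_0^{|x|}s\,w(s-L)\,ds+\frac{L}{|x|^2}\,\chi\Big(\frac{|x|}{L}\Big)\,\Theta\Big(\frac{Lx_3}{|x|}\Big).
\end{equation}
This function is axisymmetric and equals $M$ in $B_{L/4}$. The function $W_L$ associated with it by~\eqref{defW} satisfies
\begin{equation}\label{WL}
W_L(x)\ge w(|x|-L)>0,
\end{equation}
so $V_L$ is admissible. We regard axisymmetric functions as functions of
$$y=(y_1,y_2):=\Big(\sqrt{x_1^2+x_2^2}-L,\ x_3\Big).$$
For fixed $\ell$, since $w-M$ has compact support, the functions $\Psi_L:=L(V_L-M)$ are bounded uniformly in $L$, and
\begin{equation}\label{Psi}
\Psi_L(y)\ \longrightarrow\ \Psi(y):=2\int_0^{y_1}(w(s)-M)\,ds+\Theta(y_2)
\end{equation}
locally uniformly in $\R^2$ as $L\to+\infty$. We always take $L$ so large that $|V_L-M|\le1$.

The reason for this choice is as follows. By~\eqref{limitpoho}, the $j$-th well can help to produce a solution only if $\lambda$ exceeds its level $\sigma_j-2$. On the other hand, nonnegative supersolutions decay at a rate of at most about $\sqrt{M-\lambda}$. When $\lambda$ is too large, their tails reach the barriers, and these outweigh the well. Each well is therefore effective only for $\lambda$ close to $\sigma_j$. The next two propositions make this precise.

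\begin{proposition}\label{pro3}
If $\ell$ is large enough, the following holds for all large $L$. Let $\lambda\in[0,M-1]$ satisfy $\dist(\lambda,K)\ge5$. Then every nonnegative $v\in L^2(B_{2L})$ satisfying~\eqref{super} with $V=V_L$ is such that
$$\int_{B_{2L}}(W_L-\lambda)\,v^2\ge\int_{B_{2L}}v^2.$$
\end{proposition}

\begin{proposition}\label{pro4}
If $\ell$ is large enough, the following holds for all large $L$. The domains $\Omega_k$ associated with $V_L$ satisfy $K\subset\Lambda(\Omega_k)$ for all large $k$.
\end{proposition}

The solutions in Proposition~\ref{pro4} are concentrated near a circle of radius about $L$. They are found by the penalization method of del Pino and Felmer~\cite{DF}. The circle is located by a balance between its length and the potential, as for the solutions of Schr\"odinger equations concentrating on spheres in~\cite{AMN,BDV}.

Together, these results give the main theorem.

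\begin{theorem}\label{th1}
Let $K\subset(0,+\infty)$ be nonempty and compact, and let $O$ be an open set containing $K$. There is a bounded strictly star-shaped domain $\Omega\subset\R^3$ of class $C^\infty$ such that
$$K\subset\Lambda(\Omega)\subset O.$$
One can take for $\Omega$ a subset of a ball whose complement in that ball has arbitrarily small relative volume.
\end{theorem}

Applying the theorem to a finite set $K$ and a small neighborhood of it yields the following consequence.

\begin{corollary}\label{cor1}
For any two disjoint finite sets $A,A'\subset(0,+\infty)$, there is a smooth bounded strictly star-shaped domain of $\R^3$ in which~\eqref{BN} has a solution for every $\lambda\in A$ and for no $\lambda\in A'$. In particular, the number of connected components of $\Lambda(\Omega)$ is unbounded in this class of domains.
\end{corollary}

Theorem~\ref{th1} prescribes $\Lambda(\Omega)$ only up to an arbitrarily small error. It does not identify the sets which occur exactly, and it makes no claim about convex domains.

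\section{Proofs of the main results}\label{sec4}

\subsection{Homogenization of the spikes: proof of Proposition~\ref{pro1}}\label{sec41}

\begin{proof}[Proof of Proposition~\ref{pro1}]
(i) Set $\zeta_k(r\omega):=(1-a_E(r)g_E(\omega))^+$ if $\omega\in\Gamma_E$, and $\zeta_k(r\omega):=1$ if $\omega$ lies in no cap. This function is locally Lipschitz continuous in $B\setminus\{0\}$ and vanishes on the spikes. Since
\begin{equation}\label{gsmall}
\sum_E\int_{\Gamma_E}g_E\,d\omega\le C\sum_E|E|\,\varepsilon_E^2\le\frac{C}{k^2},
\end{equation}
one has $\zeta_k\to1$ in $L^1(B)$, hence in $L^2(B)$. The bound $a_E'/a_E\le C/r$ and formula~\eqref{coarea} give
$$|\partial_r\zeta_k|\le\frac{C}{r}(1-\zeta_k),\qquad\int_{\Sp}|\nabla_\omega\zeta_k(r\omega)|^2\,d\omega=\sum_E|E|\,a_E(r)\le Cr^2.$$
Let $\phi\in\mathcal D$. On the support of $\phi$, it follows that $\partial_r\zeta_k\to0$ strongly and $\nabla\zeta_k\rightharpoonup0$ weakly in $L^2$. Hence $\phi\zeta_k\in H^1_0(\Omega_k)$ and $\phi\zeta_k\rightharpoonup\phi$.

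Let $u_k\rightharpoonup u$ be as in the statement, and set $\psi_k:=\phi u_k$. Then
$$\int_B\nabla u_k\cdot\nabla(\phi\zeta_k)=\int_B\zeta_k\nabla u_k\cdot\nabla\phi-\int_Bu_k\nabla\phi\cdot\nabla\zeta_k+\int_B\nabla\psi_k\cdot\nabla\zeta_k.$$
The first term tends to $\int_B\nabla u\cdot\nabla\phi$. The second tends to $0$, since $u_k\to u$ in $L^2(B)$. In the third, the contribution of the radial derivatives tends to $0$. For large $k$, the function $\psi_k$ vanishes on the spikes. By Green's formula in the spherical annuli $\{0<a_E(r)g_E<1\}$, the angular contribution equals
\begin{equation}\label{angular}
\int_0^R\sum_E|E|\,a_E(r)\,\overline\psi_{k,E}(r)\,dr,
\end{equation}
where $\overline\psi_{k,E}(r)$ is the mean of $\psi_k(r\,\cdot)$ over $\partial\Gamma_E$.

Only cells at a fixed positive distance from the poles contribute. They are uniformly bi-Lipschitz equivalent to a square of side $1/k$, and they satisfy $\varepsilon_E\ge c/k$. The trace and Poincar\'e inequalities therefore give
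$$\Big|\,|E|\,\overline\psi_{k,E}(r)-\int_E\psi_k(r\omega)\,d\omega\Big|\le\frac Ck\int_E|\nabla_\omega\psi_k(r\omega)|\,d\omega.$$
Also $|a_E(r)-r^2V(r\omega)|\le C/k$ for $\omega\in E$. Thus~\eqref{angular} equals $\int_BV\psi_k+O(1/k)$, which proves~\eqref{strange}.

(ii) The sequence $(z_k)$ is bounded in $H^1_0(B)$. Test its equation with $\phi\zeta_k$. By~\eqref{strange} and the density of $\mathcal D$, every weak limit point is $z$. Hence $z_k\to z$ in $L^2(B)$.

Under the additional assumptions, $z^+$ is uniformly continuous in $\R^3$, and $-\Delta z_k^+\le C$ in $\R^3$ in the sense of distributions. For every $\delta>0$ and every $x$, the mean value inequality gives
$$z_k^+(x)\le\frac{3}{4\pi\delta^3}\int_{B_\delta(x)}z_k^++C\delta^2.$$
The last assertion follows by letting $k\to+\infty$ and then $\delta\to0$.

(iii) Taking $u_k=\phi\zeta_k$ in~\eqref{strange} shows that $\limsup\lambda_1(\Omega_k)$ is at most the first eigenvalue of $-\Delta+V$. Consider a subsequence along which $\lambda_1(\Omega_k)$ converges. The normalized first eigenfunctions are bounded in $H^1_0(B)$, so a further subsequence of them converges in $L^2(B)$. By~(ii), the limit is an eigenfunction of $-\Delta+V$ with eigenvalue $\lim\lambda_1(\Omega_k)$. This gives the reverse inequality.

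(iv) Parametrize $\partial\Omega_k$ by $\omega\mapsto\rho_k(\omega)\omega$. Then
\begin{equation}\label{dS}
\frac{dS}{x\cdot\nu}=\Big(\rho_k+\frac{|\nabla_\omega\rho_k|^2}{\rho_k}\Big)\,d\omega.
\end{equation}
In $\Gamma_E\cap\{0<r_k<R\}$ one has $g_E=1/a_E(r_k)$, hence $|\nabla_\omega r_k|=(a_E^2/a_E')(r_k)\,|\nabla_\omega g_E|$. Apply~\eqref{coarea} and substitute $s=1/a_E(r)$. For every Borel function $\Phi\ge0$, this gives
\begin{equation}\label{spikeint}
\int_{\Gamma_E\cap\{0<r_k<R\}}\!\!\Phi(r_k)\frac{|\nabla_\omega r_k|^2}{r_k}\,d\omega=|E|\int_0^R\frac{\Phi\,a_E^2}{r\,a_E'}\,dr=|E|\int_0^R\Phi(r)\,\frac{V^2}{2W}(r\omega_E)\,r^2dr.
\end{equation}
One has $|\nabla_\omega\rho_k|^2/\rho_k\le4|\nabla_\omega r_k|^2/r_k$ in $\{0<r_k<R\}$, and $\nabla_\omega\rho_k=0$ elsewhere. The boundedness in~(iv) thus follows from~\eqref{spikeint} with $\Phi=1$.

Let $\phi\in\mathcal D$. For large $k$, one has $\phi(\rho_k\omega)=\phi(r_k\omega)$ on $\Sp$, and $\rho_k=r_k\in(0,R)$ near every point where this function is nonzero. The area of $\{r_k<R\}$ tends to $0$ by~\eqref{gsmall}, so the first term in~\eqref{dS} contributes $o(1)$. In the second term, we may replace $\phi(r_k\omega)$ by $\phi(r_k\omega_E)$ on $\Gamma_E$, with a total error $O(1/k)$. By~\eqref{spikeint}, what remains is a Riemann sum for $\int_BV^2\phi^2/(2W)$.
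\end{proof}

\subsection{Nonexistence: proofs of Propositions~\ref{pro2} and~\ref{pro3}}\label{sec42}

\begin{proof}[Proof of Proposition~\ref{pro2}]
Let $u_k$ solve~\eqref{BN} in $\Omega_k$ with parameter $\lambda_k$, which is positive by~\eqref{apriori}. Set
$$v_k:=\frac{u_k}{\|u_k\|_{L^2}},\qquad m_k:=-\Delta v_k\ge\lambda_kv_k\ \hbox{ in }\Omega_k,\qquad q_k:=-\partial_\nu v_k\ge0\ \hbox{ on }\partial\Omega_k,$$
and extend $m_k$ by $0$. By~\eqref{poho},
\begin{equation}\label{pohok}
\int_{\partial\Omega_k}q_k^2\,x\cdot\nu\,dS=2\lambda_k.
\end{equation}
The Cauchy--Schwarz inequality and Proposition~\ref{pro1}~(iv) then give $\int_Bm_k=\int_{\partial\Omega_k}q_k\,dS\le C$.

In $\R^3$ one has $-\Delta v_k=m_k\,dx-q_k\,dS$. So the functions $v_k$ are Newtonian potentials of measures with bounded total variation, and they are bounded in $W^{1,4/3}(B)$. This space is compactly embedded in $L^2(B)$. Along a subsequence, $v_k\to v$ in $L^2(B)$, with $v\ge0$ and $\|v\|_{L^2}=1$. We may also assume that $m_k\,dx$ and $q_k\,dS$ converge weakly to nonnegative measures $m_\infty$ and $q_\infty$ on $\overline B$. Then $-\Delta v=m_\infty-q_\infty$.

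Let $\mathcal A:=-\Delta+V$ with Dirichlet conditions in $B$, and let $0\le z\in C^\infty_c(B)$. For $\alpha>0$ one has $-\Delta v_k+\alpha v_k\ge(\alpha+\lambda_k)v_k$ in $\Omega_k$. The maximum principle and Proposition~\ref{pro1}~(ii) yield $v\ge(\alpha+\lambda)(\alpha+\mathcal A)^{-1}v$. Multiplying by $\alpha z$ and integrating, we get
$$0\le\int_Bv\ \alpha(\alpha+\mathcal A)^{-1}(\mathcal A-\lambda)z\ \longrightarrow\ \int_Bv\,(\mathcal A-\lambda)z\quad\hbox{as }\alpha\to+\infty.$$
This proves~\eqref{super}.

Next, let $z_k\in H^1_0(\Omega_k)$ solve $-\Delta z_k=\mathcal Az$ in $\Omega_k$. By Proposition~\ref{pro1}~(ii), $z_k\le z+o(1)$ uniformly. Since $m_k$ is nonnegative and bounded in $L^1$,
$$\int_Bv_k\,\mathcal Az=\int_Bm_kz_k\le\int_Bm_kz+o(1).$$
In the limit, this reads $\int z\,dm_\infty-\int z\,dq_\infty+\int_BVvz\le\int z\,dm_\infty$. Hence
\begin{equation}\label{flux}
q_\infty\ge Vv\,dx\quad\hbox{in }B.
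\end{equation}

Finally, let $0\le\phi\in\mathcal D$. On $\partial\Omega_k$ one has $q_k^2\,x\cdot\nu\ge2q_k\phi-\phi^2/(x\cdot\nu)$. From~\eqref{pohok}, \eqref{flux} and Proposition~\ref{pro1}~(iv), we infer
$$2\lambda\ge2\int_BVv\phi-\int_B\frac{V^2\phi^2}{2W}.$$
Letting $\phi\to2Wv/V$ in $L^2(B)$ gives $\lambda\ge\int_BWv^2$, which is~\eqref{limitpoho}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro3}]
In this proof, $c$ and $C$ depend only on $M$. Write $d_j(x):=\big||x|-L-t_j\big|$, and set
$$S_j:=\{d_j<\ell+1\},\qquad S_j':=\{\ell+1\le d_j\le\ell+3\}.$$
These $2m$ sets are disjoint. Outside the sets $S_j$, \eqref{WL} gives $W_L-\lambda\ge M-\lambda\ge1$. If $\lambda\le\sigma_j-5$, then $W_L-\lambda\ge3$ in $S_j$. It is therefore enough to show that
\begin{equation}\label{onewell}
\int_{S_j\cup S_j'}(W_L-\lambda-1)\,v^2\ge0\quad\hbox{whenever }\lambda\ge\sigma_j+5.
\end{equation}

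For such $j$, let $\gamma:=\sqrt{M-\sigma_j-4}\in[1,\sqrt M]$. Since $V_L\le M+1$, one has $\Delta v\le\gamma^2v$ in $B_{2L}$. We claim that, for large $L$,
\begin{equation}\label{transfer}
\int_{S_j}v^2\le C\ell^3e^{2\gamma\ell}\int_{S_j'}v^2.
\end{equation}
Mollification preserves the inequality $\Delta v\le\gamma^2v$ away from $\partial B_{2L}$, so we may assume that $v$ is smooth.

Let $d_j(x)<\ell+2$. For large $L$, the ball $B_{\ell+4}(x)$ is contained in $B_{3L/2}$. The weak Harnack inequality \cite[Theorem~8.18]{GT} holds in $\R^3$ for every exponent in $[1,3)$, and it gives
$$\|v\|_{L^2(B_1(x))}\le C\inf_{B_1(x)}v.$$
In the annulus $1\le s:=|x'-x|\le\ell+4$, the function of $x'$
$$\frac{\sinh(\gamma(\ell+4-s))}{s\,\sinh(\gamma(\ell+3))}$$
is annihilated by $\Delta-\gamma^2$. It equals $1$ on the inner sphere and $0$ on the outer one. By the maximum principle,
\begin{equation}\label{harnack}
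v(x')\ge c\,\ell^{-1}e^{-\gamma\ell}\,\|v\|_{L^2(B_1(x))}\quad\hbox{for }|x'-x|\le\ell+3.
\end{equation}

Write $x=r\omega$. The ray through $x$ meets $S_j'$ in two segments of length $2$, one of which lies within distance $\ell+3$ of $x$. Hence~\eqref{harnack} gives
$$\int_{B_1(r\omega)}v^2\le C\ell^2e^{2\gamma\ell}\int_{\{s>0:\ s\omega\in S_j'\}}v(s\omega)^2\,ds.$$
Integrate this inequality over $\{d_j<\ell+2\}$. By Fubini's theorem, the left side is at least $\frac{4\pi}{3}\int_{S_j}v^2$. On the right side, all radii lie in $[L,2L]$, and $r$ ranges over an interval of length $2\ell+4$. This proves~\eqref{transfer}.

By~\eqref{defw}, \eqref{WL} and~\eqref{transfer}, the integral in~\eqref{onewell} is at least
$$\big(H_j-M-C\ell^3e^{2\gamma\ell}\big)\int_{S_j'}v^2.$$
Since $\gamma<\sqrt{M-\sigma_j-2}$, the first factor is positive for large $\ell$.
\end{proof}

\subsection{Existence: proof of Proposition~\ref{pro4}}\label{sec43}

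We use the following classical facts about the planar problem, see~\cite{GNN,Kw,Wi}. For $\lambda<M$ and $\kappa:=\sqrt{M-\lambda}$, the equation $-\Delta U+\kappa^2U=U^5$ has a unique positive radial solution $U=U^\lambda$ in $H^1(\R^2)$. It is strictly decreasing in $|y|$, and it is obtained from the solution with $\kappa=1$ by scaling. It satisfies $U+|\nabla U|\le Ce^{-\kappa|y|}$, locally uniformly in $\lambda$. Set
$$J_*(v):=\int_{\R^2}\Big(\frac{|\nabla v|^2+\kappa^2v^2}{2}-\frac{v^6}{6}\Big)dy,\qquad c_\lambda:=J_*(U),\qquad U_p:=U(\cdot-p).$$
For every nonnegative $v\in H^1(\R^2)\setminus\{0\}$,
\begin{equation}\label{ground}
\max_{\tau>0}J_*(\tau v)\ge c_\lambda,\quad\hbox{with equality only if $v$ is a multiple of some $U_p$.}
\end{equation}
The Pohozaev identity in the plane gives $c_\lambda=\frac13\int U^6=\kappa^2\int U^2$.

\begin{proof}[Proof of Proposition~\ref{pro4}]
It suffices to fix $j$ and to prove the statement with $I_j$ in place of $K$. For $\lambda\in I_j$, one has $\kappa^2\ge M-\sigma_j-1\ge4$ and $V_L-\lambda\ge3$.

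\medskip
\noindent{\it Step 1: the reduced energy.} For $p\in\R^2$, define
$$\mathcal E_\lambda(p):=c_\lambda\,p_1+\frac12\int_{\R^2}\Psi\,U_p^2,\qquad P:=[t_j,t_j+\ell+2]\times[-\ell,\ell].$$
We claim that, if $\ell$ is large, then for all $\lambda\in I_j$
\begin{equation}\label{interior}
\hbox{every minimum point of $\mathcal E_\lambda$ on $P$ lies in the interior of $P$.}
\end{equation}
By~\eqref{Psi} and the formula for $c_\lambda$,
$$\partial_{p_1}\mathcal E_\lambda(p)=\int_{\R^2}\big(w(p_1+y_1)-\lambda\big)\,U(y)^2\,dy.$$
Take $p_1=t_j$. Then $w(p_1+y_1)-\lambda\le-1$ for $|y_1|\le\ell$. Moreover $w(p_1+y_1)\le H_j$ for $|y_1|\le\ell^2/2$, and $w\le e^{2\ell\sqrt M}$ everywhere. Hence
$$\partial_{p_1}\mathcal E_\lambda\le-\int_{\{|y_1|\le\ell\}}U^2+C\ell H_je^{-2\kappa\ell}+C\ell^2e^{2\ell\sqrt M-\kappa\ell^2},$$
which is negative for large $\ell$ because $\kappa^2\ge M-\sigma_j-1$. For $p_1=t_j+\ell+2$ and large $\ell$,
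$$\partial_{p_1}\mathcal E_\lambda\ge H_j\int_{\{|y_1|\le1\}}U^2-M\int_{\R^2}U^2>0.$$
Lastly, $\mathcal E_\lambda(p_1,\pm\ell)-\mathcal E_\lambda(p_1,0)$ does not depend on $p_1$, and it tends to $\frac12\int(1-\Theta(y_2))U^2>0$ as $\ell\to+\infty$. These estimates are uniform in $\lambda\in I_j$, and they prove~\eqref{interior}. From now on $\ell$ is fixed.

\medskip
\noindent{\it Step 2: the penalized problem.} Fix $T\ge1$ with $T>U^\lambda(0)^2$ for all $\lambda\in I_j$. Fix $r_0>0$ such that the value $\eta_\lambda$ of $(U^\lambda)^4$ at radius $r_0$ is at most $1$ for all $\lambda\in I_j$. Let $D$ be the open rectangle obtained by moving each side of $P$ outward by $r_0$. For $s\ge0$, set
$$f(y,s):=\left\{\begin{array}{ll}\min(s^5,Ts^3)&\hbox{if }y\in D,\vspace{3pt}\\ \min(s^5,\eta_\lambda s)&\hbox{if }y\notin D.\end{array}\right.$$
Let $f(y,s):=0$ for $s<0$, and $F(y,s):=\int_0^sf(y,s')\,ds'$. These functions depend continuously on $\lambda$. For $s>0$,
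\begin{equation}\label{propf}
f\le\min(s^5,Ts^3),\qquad f/s\hbox{ is nondecreasing in }s,\qquad 4F\le sf+s^2.
\end{equation}
We say that a function $u\ge0$ is \emph{below the cut-off} if $\sup u^2<T$ and $\sup_{\{y\notin D\}}u^4<\eta_\lambda$. In that case $f(y,u)=u^5$. By the choice of $D$, one has $F(y,U_p)=U_p^6/6$ a.e.\ if and only if $p\in P$. If $p$ is interior to $P$, then $U_p$ is below the cut-off.

Define $e(v):=\frac12(|\nabla v|^2+\kappa^2v^2)-F(y,v)$ and
$$J_\infty(v):=\int_{\R^2}e(v)\,dy,\qquad J_L(u):=\frac1{2\pi L}\int_{B_{2L}}\Big(\frac{|\nabla u|^2+(V_L-\lambda)u^2}{2}-F(y,u)\Big)dx.$$
Note that $J_\infty\ge J_*$. Let $J_{L,k}$ be the functional on $H^1_0(\Omega_k)$ given by the formula for $J_L$ with $V_L$ replaced by $0$.

If $J$ is any of these three functionals and $u\ge0$, then by~\eqref{propf} both $\tau^{-1}\frac{d}{d\tau}J(\tau u)$ and $\tau^{-2}J(\tau u)$ are nonincreasing in $\tau>0$. In particular,
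\begin{equation}\label{ray}
J(u)=\max_{\tau>0}J(\tau u)\quad\hbox{if $u$ is a critical point of $J$.}
\end{equation}
Also, $J(\tau u)\to-\infty$ as $\tau\to+\infty$ if $u\not\equiv0$ in $\{y\in D\}$. For $p\in P$, the function $U_p$ is a critical point of $J_\infty$, with $J_\infty(U_p)=c_\lambda$. Furthermore, $\tau=1$ is the only positive critical point of $\tau\mapsto J_\infty(\tau U_p)$. Indeed, $f(y,\tau U_p)=\tau^5U_p^5$ in $D$ for $\tau$ near $1$, so that the first monotonicity above is strict there.

Let $\mathcal D_+$ be the set of nonnegative axisymmetric $\phi\in\mathcal D$ with $\phi\not\equiv0$ in $\{y\in D\}$. By a \emph{ground state} of $J_L$ we mean a bounded, axisymmetric, nonnegative critical point $u\not\equiv0$ of $J_L$ in $H^1_0(B_{2L})$ such that
\begin{equation}\label{defgs}
J_L(u)\le\max_{\tau>0}J_L(\tau\phi)\quad\hbox{for all }\phi\in\mathcal D_+.
\end{equation}

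\medskip
\noindent{\it Step 3: for large $L$ and all $\lambda\in I_j$, every ground state is below the cut-off.} Consider a sequence $L\to+\infty$, parameters $\lambda_L\to\lambda$ in $I_j$, and corresponding ground states $u_L$. We must show that $u_L$ is below the cut-off along a subsequence. In expressions depending on $L$, the functionals are taken with the parameter $\lambda_L$.

We have $dx=2\pi L(1+y_1/L)\,dy$ after integration in the angle. Hence, for axisymmetric functions $v_L$ supported in $\{|y|\le L/2\}$,
\begin{equation}\label{exact}
J_L(v_L)=\int_{\R^2}\Big(1+\frac{y_1}L\Big)\Big(e(v_L)+\frac{\Psi_L}{2L}\,v_L^2\Big)dy.
\end{equation}
Suppose moreover that $|v_L|+|\nabla v_L|\le Ce^{-|y|/2}$ and that $v_L\to U_p$ in $C^1_{loc}$, with $p\in P$. Since $\int y_1e(U_p)=c_\lambda p_1$, dominated convergence gives
\begin{equation}\label{expansion}
J_L(v_L)=J_\infty(v_L)+\frac{\mathcal E_\lambda(p)+o(1)}{L}.
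\end{equation}
Fix a smooth function $\xi:\R^2\to[0,1]$ equal to $1$ for $|y|\le1/4$ and to $0$ for $|y|\ge1/2$, and set $\xi_L(y):=\xi(y/L)$.

\emph{Upper bound.} Let $\bar p$ minimize $\mathcal E_\lambda$ on $P$, and let $\phi_L:=\xi_LU^{\lambda_L}_{\bar p}\in\mathcal D_+$. By~\eqref{exact}, $J_L(\tau\phi_L)\to J_\infty(\tau U_{\bar p})$ locally uniformly in $\tau\ge0$. By Step~2, any maximum point $\tau_L$ of $\tau\mapsto J_L(\tau\phi_L)$ tends to $1$. By~\eqref{ray} and the decay of $U$, one has $J_\infty(\tau_L\phi_L)\le c_{\lambda_L}+O(e^{-cL})$. Thus~\eqref{defgs} and~\eqref{expansion} give
\begin{equation}\label{upper}
J_L(u_L)\le c_{\lambda_L}+\frac{\min_P\mathcal E_\lambda+o(1)}{L}.
\end{equation}

\emph{Compactness.} By~\eqref{propf} and~\eqref{upper},
$$\frac1{2\pi L}\int_{B_{2L}}\big(|\nabla u_L|^2+2u_L^2\big)\le4J_L(u_L)-J_L'(u_L)u_L\le C.$$
So $(u_L)$ is bounded in $H^1_{loc}(\R^2)$. In the variable $y$, its equation is
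$$-\Delta_yu_L-\frac{\partial_{y_1}u_L}{L+y_1}+(V_L-\lambda_L)u_L=f(y,u_L).$$
As $f$ has cubic growth, $(u_L)$ is bounded in $W^{2,s}_{loc}(\R^2)$ for every finite $s$, and in particular in $L^\infty(D)$. Since $f(y,u_L)\le u_L$ for $y\notin D$, we get $-\Delta u_L+u_L\le C\,\mathbf 1_{\{y\in D\}}$ in $B_{2L}$. By the maximum principle, $u_L$ is at most the convolution of the right side with $e^{-|x|}/(4\pi|x|)$. Together with gradient estimates, this yields
\begin{equation}\label{decay}
u_L+|\nabla u_L|\le Ce^{-|y|/2}\quad\hbox{in }B_{2L}.
\end{equation}
Testing the equation with $u_L$ gives $3\int u_L^2\le\int u_L^6$, so $\sup u_L^4\ge3$. Along a subsequence, $u_L$ therefore converges uniformly and in $C^1_{loc}$ to a nonnegative critical point $u\not\equiv0$ of $J_\infty$. By~\eqref{upper} and~\eqref{decay}, $J_\infty(u)\le c_\lambda$.

\emph{Identification of the limit.} Let $\tau_0$ maximize $\tau\mapsto J_*(\tau u)$. By~\eqref{ground} and~\eqref{ray},
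$$c_\lambda\le J_*(\tau_0u)\le J_\infty(\tau_0u)\le J_\infty(u)\le c_\lambda.$$
Equality holds throughout. Hence $\tau_0u=U_p$ for some $p$, and $J_*(U_p)=J_\infty(U_p)$, which forces $p\in P$. As $u$ is a critical point of $J_\infty$, Step~2 gives $\tau_0=1$. Thus $u=U_p$.

\emph{Lower bound.} Let now $\tau_L$ maximize $\tau\mapsto J_*(\tau\xi_Lu_L)$. Then $\tau_L\to1$, and $J_\infty(\tau_L\xi_Lu_L)\ge c_{\lambda_L}$ by~\eqref{ground}. Using~\eqref{ray}, \eqref{decay} and~\eqref{expansion}, we obtain
$$J_L(u_L)\ge J_L(\tau_Lu_L)=J_L(\tau_L\xi_Lu_L)+O(e^{-cL})\ge c_{\lambda_L}+\frac{\mathcal E_\lambda(p)+o(1)}L.$$
Comparison with~\eqref{upper} shows that $p$ minimizes $\mathcal E_\lambda$ on $P$. By~\eqref{interior}, $p$ is interior to $P$, so $U_p$ is below the cut-off. By uniform convergence, so is $u_L$ for large $L$.

\medskip
\noindent{\it Step 4: solutions in $\Omega_k$.} Fix $L$ as in Step~3. Suppose that $\lambda_k\in I_j\setminus\Lambda(\Omega_k)$ for infinitely many $k$. We may assume that $\lambda_k\to\lambda\in I_j$, and we take $J_{L,k}$ with the parameter $\lambda_k$. By Proposition~\ref{pro1}~(iii), $\lambda_1(\Omega_k)\ge M-1\ge\lambda_k+3$ for large $k$. Together with~\eqref{propf}, this gives, for $u\in H^1_0(\Omega_k)$,
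\begin{equation}\label{coercive}
2\pi L\,\big(4J_{L,k}(u)-J_{L,k}'(u)u\big)\ge\int\big(|\nabla u|^2-(\lambda_k+1)u^2\big)\ge c\int|\nabla u|^2.
\end{equation}

Restrict $J_{L,k}$ to the functions invariant under the rotation of angle $2\pi/k$. By~\eqref{coercive} and the bound $F\le Ts^4/4$, it has the mountain pass geometry. By~\eqref{coercive} and the compactness of the embedding of $H^1_0$ in $L^4$, it satisfies the Palais--Smale condition. Apply the mountain pass theorem to the paths joining $0$ to $\{J_{L,k}<0\}$, and then the principle of symmetric criticality (see~\cite{Wi} for both). We get an invariant weak solution $u_k\not\equiv0$ of
\begin{equation}\label{eqk}
-\Delta u_k=\lambda_ku_k+f(y,u_k)\quad\hbox{in }\Omega_k.
\end{equation}
It is nonnegative, as one sees by testing with its negative part. For each $\phi\in\mathcal D_+$ and large $k$, the half-line spanned by $\phi\zeta_k$ contains one of these paths, so $J_{L,k}(u_k)\le\max_\tau J_{L,k}(\tau\phi\zeta_k)$.

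By Proposition~\ref{pro1}~(i), $J_{L,k}(\tau\phi\zeta_k)\to J_L(\tau\phi)$ locally uniformly in $\tau\ge0$. By Step~2, these functions are negative for all $\tau$ beyond a value independent of large $k$. Hence
\begin{equation}\label{levels}
\limsup_{k\to+\infty}J_{L,k}(u_k)\le\max_{\tau>0}J_L(\tau\phi)\quad\hbox{for all }\phi\in\mathcal D_+.
\end{equation}
By~\eqref{coercive}, $(u_k)$ is bounded in $H^1_0(B_{2L})$. A subsequence converges weakly, and strongly in $L^4$, to some $u\ge0$. The limit is axisymmetric, because $u_k$ is invariant under the rotation of angle $2\pi/k$. Testing~\eqref{eqk} with $u_k$ gives $c\|u_k\|_{L^4}^2\le T\|u_k\|_{L^4}^4$, so $u\not\equiv0$.

The right side of~\eqref{eqk} is bounded in $L^2$, and $u_k$ is at most its Newtonian potential. Thus $(u_k)$ is bounded in $L^\infty$. The right side is then bounded in $L^\infty$ and converges in $L^2$ to $\lambda u+f(y,u)$. By Proposition~\ref{pro1}~(ii), $u$ is a critical point of $J_L$, and
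\begin{equation}\label{above}
u_k\le u+o(1)\quad\hbox{uniformly.}
\end{equation}
Moreover,
$$J_{L,k}(u_k)=\frac1{2\pi L}\int\Big(\frac12u_kf(y,u_k)-F(y,u_k)\Big)dx\ \longrightarrow\ J_L(u).$$
In view of~\eqref{levels}, $u$ is a ground state of $J_L$. By Step~3 it is below the cut-off, and by~\eqref{above} so is $u_k$ for large $k$. Then $f(y,u_k)=u_k^5$. By elliptic regularity and the strong maximum principle, $u_k$ solves~\eqref{BN} in $\Omega_k$ with parameter $\lambda_k$. This contradicts $\lambda_k\notin\Lambda(\Omega_k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}\label{sec44}

\begin{proof}[Proof of Theorem~\ref{th1}]
We may assume that $O\subset(0,+\infty)$. By scaling, we may multiply $K$ and $O$ by the same large number. We can thus assume that $O$ contains every $\lambda$ with $\dist(\lambda,K)<7$. In particular, $K\subset[7,+\infty)$.

Fix $\ell$, and then $L\ge2$, so that Propositions~\ref{pro3} and~\ref{pro4} apply. Let $\Omega_k\subset B_{2L}$ be the domains~\eqref{defOmega} associated with $V_L$. By Proposition~\ref{pro4}, $K\subset\Lambda(\Omega_k)$ for large $k$.

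The set $\{\lambda\in[0,M-1]:\dist(\lambda,K)\ge5\}$ is compact. If it met $\Lambda(\Omega_k)$ for infinitely many $k$, Proposition~\ref{pro2} would provide a parameter $\lambda$ in this set and a function $v$ contradicting Proposition~\ref{pro3}. It is therefore disjoint from $\Lambda(\Omega_k)$ for large $k$. Furthermore, Proposition~\ref{pro1}~(iii) gives
$$\lim_{k\to+\infty}\lambda_1(\Omega_k)\le M+1+\frac{\pi^2}{4L^2}<M+2.$$
By~\eqref{apriori}, for large $k$ every $\lambda\in\Lambda(\Omega_k)$ satisfies either $\dist(\lambda,K)<5$ or $M-1<\lambda<M+2$. As $M=\max K+5$, in both cases $\dist(\lambda,K)<7$. Hence $\Lambda(\Omega_k)\subset O$.

Finally, the volume of $B_{2L}\setminus\Omega_k$ tends to $0$, since $\zeta_k$ vanishes there and $\zeta_k\to1$ in $L^2(B_{2L})$. The domain $\Omega:=\Omega_k$ has all the required properties for large $k$.
\end{proof}

\end{document}
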